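\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\cO}{\mathcal O}
\newcommand{\oo}{\mathfrak o}
\newcommand{\cc}{\mathfrak c}
\newcommand{\mm}{\mathfrak m}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Frac}{\operatorname{Frac}}

\title{Isotropic Subgroups, Weil Index, and Product Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 43A25; Secondary 11E81, 11R56}

\begin{document}

\begin{abstract}
In this paper we give a short proof of the product formulas of Liu and Zhu for the Weil index on curves over local fields and on arithmetic surfaces. Both follow from one lemma that compares two isotropic subgroups, together with the splitting of a Laurent series into its positive and negative parts.
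\end{abstract}

\maketitle

\section{Introduction}

A. Weil \cite{W} attached a complex number $\gamma(h)$ of modulus one to each non-degenerate quadratic character $h$ of a locally compact abelian (LCA) group. He showed that the local indices of a quadratic form over a global field have product one. D. Liu and Y. Zhu \cite{LZ} carried this over to dimension two. For a non-degenerate quadratic form $q$ and a nonzero differential $\omega$, they defined the index $\gamma_v(q)$ of the character $\psi(\Res_v(q(\cdot)\omega))$ over a two-dimensional local field, and proved that
\begin{equation}\label{main}
\gamma_v(q)=1\ \text{ for almost all }v,\qquad \prod_v\gamma_v(q)=1 .
\end{equation}
Here $v$ runs either over the closed points of a curve over a local field \cite[Theorem 5.2]{LZ}, or over the formal curves through a point of an arithmetic surface \cite[Theorem 5.4]{LZ}. Their proof is set in a category LCA(2), modelled on work of D. Osipov and A. Parshin \cite{OP}. It uses Bruhat--Schwartz spaces in this category, a projective representation of $SL_2(\mathbb Z)$, and the theorem that the rational elements are their own annihilator in the adeles, which for surfaces is the main result of \cite{L}.

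We prove both cases of \eqref{main} by a single argument. After taking a trace, we may work over the fraction field of $R=k[t]$ or $R=\oo[[t]][1/\varpi]$. This field has one place $\infty$ that is not a prime of $R$, with completion $k((t^{-1}))$ or $k\{\{t\}\}$. The quadratic space at $\infty$ has two evident isotropic subgroups, a small lattice $U$ and $L=R^n$. The group $U^\perp/U$ computes $\gamma_\infty(q)$, while $L^\perp/L$ computes the inverse of the product of all the other indices. A lemma of a few lines shows that these two groups have the same index.

No adeles, duality theorem or Riemann--Roch theorem enter, and characteristic two and residue characteristic two need no separate treatment. Apart from standard algebra, we use Weil's definition of the index and Poisson summation. The local compatibility of residues with traces then translates the result into geometric language. The exact structure on LCA(2) and the representation of $SL_2(\mathbb Z)$ are not needed, and we do not reprove them.

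Several ingredients have classical sources. For a curve in characteristic different from two, \eqref{main} also follows from the residue theorem for Witt groups of Geyer, Harder, Knebusch and Scharlau \cite{GHKS}, which extends the case of a rational function field treated in \cite{S}. This is the closest earlier work besides \cite{LZ}. In odd residue characteristic the surface case is closely related to the Gersten--Witt complex; see \cite{Sch}. Composing a form with a linear functional is Scharlau's transfer, and the reduction to $\oo[[t]]$ is the one used in \cite{M,L}. Our treatment of $R$ is patterned on Milgram's formula for $\mathbb Z\subset\mathbb R$ \cite[Appendix 4]{MH}. The diagonal subgroup in Lemma \ref{compare} is a Lagrangian correspondence, a familiar device for finite quadratic groups \cite[Appendix B]{KT}. What we add is that this device needs no topology on the ambient group, and that for the two rings $R$ its hypothesis can be checked by truncating a series.

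The paper is arranged as follows. Section \ref{s2} recalls the Weil index and proves the comparison lemma. Section \ref{s3} sets up the local fields and their indices. Section \ref{s4} proves the product formula (Theorem \ref{general}) and specializes it to curves (Theorem \ref{curve}) and surfaces (Theorem \ref{surface}).

\section{Quadratic characters of abelian groups}\label{s2}

\subsection{Reminder of the Weil index}

Let $\mathbb T$ be the unit circle. A \textbf{quadratic character} of an abelian group $V$ is a map $h:V\to\mathbb T$ such that
\[
b(x,y)=h(x+y)h(x)^{-1}h(y)^{-1}
\]
is a bicharacter. For a subgroup $U$, put $U^\perp=\{x\in V\mid b(x,U)=1\}$. We call $U$ \textbf{isotropic} if $h(U)=1$. In that case $U\subset U^\perp$, and $h$ descends to $U^\perp/U$.

A \textbf{quadratic group} is an LCA group $G$ with a continuous quadratic character $h$ for which $b$ identifies $G$ with its Pontryagin dual. By \cite[no.~14, Th\'eor\`eme 2 and its corollaries]{W}, the Bruhat--Schwartz space $\mathcal S(G)$ is stable under multiplication and convolution by $h$, and there are $c>0$ and $\gamma(G)\in\mathbb T$ such that
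\begin{equation}\label{index}
\int_G\phi*h=c\,\gamma(G)\int_G\phi\qquad\text{for all }\phi\in\mathcal S(G).
\end{equation}
The number $\gamma(G)$ is the \textbf{Weil index}. By \eqref{index} it is multiplicative in orthogonal sums, and it is inverted when $h$ is replaced by $h^{-1}$. The next lemma is \cite[Th\'eor\`eme 5]{W}; we include a proof.

\begin{lemma}\label{weil}
If a quadratic group $G$ has an isotropic subgroup $H$ with $H^\perp=H$, then $\gamma(G)=1$.
\end{lemma}

\begin{proof}
Being an annihilator, $H$ is closed. For $u\in H$ we have $h(y+u)=h(y)b(y,u)$, so
\[
(\phi*h)(x+u)=\int_G\phi(x-y)h(y)\,b(y,u)\,dy .
\]
Poisson summation over $H=H^\perp$, on which $h=1$, gives
\[
\int_H(\phi*h)(x+u)\,du=c'\int_H\phi(x-y)\,dy
\]
with $c'>0$ independent of $x$. Integrate over $x\in G/H$ and compare with \eqref{index}.
\end{proof}

\subsection{Comparison of two isotropic subgroups}

In the following lemma $V$ carries no topology.

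\begin{lemma}\label{compare}
Let $h$ be a quadratic character of an abelian group $V$, and let $U$ and $L$ be isotropic subgroups with
\begin{equation}\label{cond}
(U^\perp\cap L^\perp)^\perp\subset U+L .
\end{equation}
Suppose that $U^\perp/U$ and $L^\perp/L$ are each given a topology making them quadratic groups. Then $\gamma(U^\perp/U)=\gamma(L^\perp/L)$.
\end{lemma}

\begin{proof}
Equip $G=U^\perp/U\times L^\perp/L$ with the character $h(x)h(y)^{-1}$. The image $H$ of $U^\perp\cap L^\perp$ under $z\mapsto(z,z)$ is isotropic. Let $(x,y)\in U^\perp\times L^\perp$ represent an element of $H^\perp$. Then $x-y$ annihilates $U^\perp\cap L^\perp$, so $x-y=u-l$ with $u\in U$ and $l\in L$. The element $z=x-u=y-l$ lies in $U^\perp\cap L^\perp$, and $(x,y)=(z,z)$ in $G$. Hence $H^\perp=H$, and $\gamma(G)=1$ by Lemma \ref{weil}.
\end{proof}

The case $U=L=0$ shows that the index of a quadratic group depends only on the abstract group and on $h$. So we never have to compare topologies.

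\section{Weil index over two-dimensional local fields}\label{s3}

\subsection{Two rings and their residues}

Let $k$ be a local field and $\psi$ a non-trivial additive character of $k$. We treat two cases together. In both, $E=\Frac R$.

\smallskip
\noindent\textbf{Case I.} Here $R=k[t]$, and $E_\infty=k((t^{-1}))$ is the completion of $E$ at infinity. The letter $P$ denotes a monic irreducible polynomial.

\smallskip
\noindent\textbf{Case II.} Here $k$ is non-archimedean, with ring of integers $\oo$ and uniformizer $\varpi$, and $R=\oo[[t]][1/\varpi]$. The completion of $E$ at the prime $(\varpi)$ of $\oo[[t]]$ is
\[
E_\infty=k\{\{t\}\}=\Big\{\sum_{i\in\mathbb Z}a_it^i\ \Big|\ a_i\in k\text{ bounded},\ a_i\to0\text{ as }i\to-\infty\Big\},
\]
with valuation $\min_i\operatorname{ord}(a_i)$. The letter $P$ denotes an irreducible distinguished polynomial.

\smallskip
In both cases $R$ is a principal ideal domain, its maximal ideals are the $PR$, and $R/P^mR=k[t]/(P^m)$. In Case II this is Weierstrass preparation and division. The \textbf{places} $w$ of $E$ are the $P$ and $\infty$. We write $E_w\supset\cO_w\supset\mm_w$ for the completion, its valuation ring and its maximal ideal. Fractional ideals are understood to be nonzero.

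For $f=\sum a_it^i\in E_\infty$, put
\[
f_+=\sum_{i\ge0}a_it^i,\qquad f_-=\sum_{i<0}a_it^i,\qquad \res_\infty f=-a_{-1}.
\]
Then $R=\{f\mid f_-=0\}$, and each fractional ideal of $\cO_\infty$ is stable under $f\mapsto f_+$. Moreover $\res_\infty(f_+g_+)=\res_\infty(f_-g_-)=0$ for all $f,g$.

Each $f\in E_P$ is congruent modulo $\cO_P$ to a unique fraction $f_P=g/P^m$ with $g\in k[t]$ and $\deg g<m\deg P$. Put $\res_Pf=-\res_\infty f_P$. If $f\in E$, then $f-\sum_Pf_P\in R$, and therefore
\begin{equation}\label{sum}
\sum_w\res_wf=0 .
\end{equation}

These are the usual $k$-valued residues of $f\,dt$. At $\infty$ this holds by definition, with the sign convention of \cite{M,LZ} in Case II. At $P$ it is the residue formula on the projective line for $f_P\,dt$, whose only poles are at $P$ and infinity. (For distinguished $P$, the series $1/P$ is the same in $k\{\{t\}\}$ as in $k((t^{-1}))$.)

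The character $\chi_w=\psi\circ\res_w$ of $E_w$ is non-trivial, and it is trivial on some fractional ideal. Let $\cc_w$ be the largest such ideal. We have $\cc_P=\cO_P$, because $\res_P(at^{\deg P-1}/P)=a$ for $a\in k$. For a subgroup $N\subset E_\infty$, put
\[
N^\circ=\{f\in E_\infty\mid\chi_\infty(fN)=1\}.
\]
If $J$ is a fractional ideal, then $J^\circ=\cc_\infty J^{-1}$, so $J^{\circ\circ}=J$.

\begin{lemma}\label{trunc}
We have $R^\circ=R$, and $(R\cap J^\circ)^\circ\subset J+R$ for every fractional ideal $J$ of $\cO_\infty$.
\end{lemma}

\begin{proof}
Clearly $R\subset R^\circ$. Pairing with the monomials $at^i$, for $a\in k$ and $i\ge0$, shows that $f\in R^\circ$ forces $f_-=0$.

Let $f\in(R\cap J^\circ)^\circ$. For every $g\in J^\circ$ we have $g_+\in R\cap J^\circ$, so
\[
\chi_\infty(f_-g)=\chi_\infty(f_-g_+)=\chi_\infty(fg_+)=1 .
\]
Thus $f_-\in J^{\circ\circ}=J$, while $f_+\in R$.
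\end{proof}

\subsection{The local index}\label{local}

Let $q$ be a quadratic form on a finite-dimensional $E_w$-space $V$. Assume that it is non-degenerate, meaning that $B(x,y)=q(x+y)-q(x)-q(y)$ is non-degenerate. Put $h_w=\chi_w\circ q$. For an $\cO_w$-lattice $U\subset V$ we have
\[
U^\perp=\{x\in V\mid B(x,U)\subset\cc_w\}.
\]
So $U^\perp$ is a lattice and $U^{\perp\perp}=U$. All sufficiently small lattices are isotropic.

If $U$ is an isotropic lattice, then $U^\perp/U$ is a quadratic group. Indeed, it is a finite product of rings $\cO_w/\mm_w^m$, each of which is a finite-dimensional $k$-algebra or $(\oo/\varpi^m)((t))$, and so is locally compact. The function $h_w$ is continuous, being $\chi_w$ of a polynomial in the coordinates. By elementary divisors, with a suitable basis in each variable, $b$ is a product of pairings $\chi_w(afg)$ on rings $\cO_w/\mm_w^m$, where $a$ generates $\cc_w\mm_w^{-m}$. Each is a Pontryagin duality, by linear algebra over $k$ or by the usual self-duality of $(\oo/\varpi^m)((t))$.

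\begin{defn}\label{def}
{\rm The \textbf{local Weil index} is $\gamma_w(q)=\gamma(U^\perp/U)$, where $U\subset V$ is any isotropic lattice.}
\end{defn}

Two such lattices $U$ and $L$ give the same value by Lemma \ref{compare}, since
\[
(U^\perp\cap L^\perp)^\perp=(U+L)^{\perp\perp}=U+L .
\]

Now let $F_v/E_w$ be a finite extension with valuation ring $\cO_v$, and let $\lambda_v:F_v\to E_w$ be a nonzero $E_w$-linear map. If $q$ is a non-degenerate form on $F_v^n$, then $\lambda_v\circ q$ is a non-degenerate form over $E_w$, and we set
\[
\gamma_v(q)=\gamma_w(\lambda_v\circ q).
\]
An $\cO_v$-lattice is an $\cO_w$-lattice. Hence $\gamma_v(q)=\gamma(U^\perp/U)$ for any $\cO_v$-lattice $U$ that is isotropic for $h_v=\chi_w\circ\lambda_v\circ q$. This is exactly the Weil index of $h_v$ in the sense of \cite[Definition 4.6]{LZ}, where the roles of $U$ and $U^\perp$ are interchanged.

\section{The product formula}\label{s4}

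\subsection{Product formula over $E$ and its finite extensions}

\begin{prop}\label{rational}
Let $q$ be a non-degenerate quadratic form on $E^n$. Then $\gamma_w(q)=1$ for almost all $w$, and $\prod_w\gamma_w(q)=1$.
\end{prop}

\begin{proof}
After rescaling the basis, $q$ has coefficients in $R$. Write $B(x,y)=x\cdot My$ with $M\in M_n(R)$. In $E_\infty^n$ consider the isotropic subgroups
\[
L=R^n,\qquad U=J^n,
\]
where $J$ is a sufficiently small ideal of $\cO_\infty$. Since $R^\circ=R$, we have $L^\perp=M^{-1}R^n$, and likewise $U^\perp=M^{-1}(J^\circ)^n$. Thus $U^\perp\cap L^\perp=M^{-1}(R\cap J^\circ)^n$. As $B(x,M^{-1}y)=x\cdot y$, the annihilator of this group is $((R\cap J^\circ)^\circ)^n$, which lies in $U+L$ by Lemma \ref{trunc}. So \eqref{cond} holds.

At a place $P$, the lattice $U_P=\cO_P^n$ is isotropic and $U_P^\perp=M^{-1}\cO_P^n$. In particular $\gamma_P(q)=1$ unless $P$ divides $\det M$. The Chinese remainder theorem gives an isomorphism
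\[
L^\perp/L=M^{-1}R^n/R^n\ \xrightarrow{\ \sim\ }\ \bigoplus_PU_P^\perp/U_P .
\]
For $x\in M^{-1}R^n\subset E^n$, formula \eqref{sum} applied to $q(x)$ reads $h_\infty(x)=\prod_Ph_P(x)^{-1}$. So this isomorphism makes $L^\perp/L$ a quadratic group of index $\prod_P\gamma_P(q)^{-1}$. By Lemma \ref{compare}, that index equals $\gamma(U^\perp/U)=\gamma_\infty(q)$.
\end{proof}

Let $F/E$ be a finite extension and $\lambda:F\to E$ a nonzero $E$-linear map. The places $v$ of $F$ are by definition the extensions of the places of $E$. The rings $k[t]$, $k[t^{-1}]$ and $\oo[[t]]$ have finite normalizations in finite extensions of their fraction fields. Hence the integral closure $S$ of $R$ in $F$ is finite over $R$, and
\[
F\otimes_EE_w=\prod_{v|w}F_v,\qquad S\otimes_R\cO_P=\prod_{v|P}\cO_v .
\]
Extending scalars in $\lambda$ gives maps $\lambda_v:F_v\to E_w$. Each is nonzero, because the pairing $\lambda(fg)$ is non-degenerate and remains so over $E_w$. We use these maps to define $\gamma_v$ as in Section \ref{local}.

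\begin{theorem}\label{general}
Let $q$ be a non-degenerate quadratic form on $F^n$. Then $\gamma_v(q)=1$ for almost all places $v$ of $F$, and $\prod_v\gamma_v(q)=1$.
\end{theorem}

\begin{proof}
The form $\lambda\circ q$ over $E$ is non-degenerate. Over $E_w$ it becomes the orthogonal sum of the forms $\lambda_v\circ q$ for $v|w$. Computing with a direct sum of isotropic lattices, we get
\[
\gamma_w(\lambda\circ q)=\prod_{v|w}\gamma_v(q).
\]
Write $\lambda\circ q$ in an $R$-basis of $S^n$. For almost all $P$, its coefficients lie in $\cO_P$ and its Gram determinant is a unit. For such $P$ the lattice $\bigoplus_{v|P}\cO_v^n$ is isotropic and is its own annihilator. The same then holds for each summand, so $\gamma_v(q)=1$ for all $v|P$. The product formula now follows from Proposition \ref{rational} for $\lambda\circ q$.
\end{proof}

It remains only to recognize the two geometric statements as instances of Theorem \ref{general}.

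\subsection{Curves over a local field}

Let $C$ be an irreducible regular projective curve over a local field $k$, and let $F=k(C)$. For a closed point $v$ with residue field $k_v$, let $\Res_v$ be the $k$-valued residue of Tate \cite{T}. When $k_v/k$ is separable, it is $\Tr_{k_v/k}$ of the coefficient of $t_v^{-1}dt_v$, which is the formula used in \cite{LZ}.

Inseparability calls for two conventions. If $k_v/k$ is inseparable, the trace vanishes, and one needs Tate's residue to obtain a non-degenerate character. If $F/k$ is not separably generated, a differential will mean a rational section of the dualizing sheaf, with its residues.

\begin{theorem}\label{curve}
Let $\omega$ be a nonzero meromorphic differential on $C$, and $q$ a non-degenerate quadratic form on $F^n$. Let $\gamma_v(q)$ be the Weil index of the character $\psi(\Res_v(q(\cdot)\omega))$ of $F_v^n$. Then $\gamma_v(q)=1$ for almost all closed points $v$, and $\prod_v\gamma_v(q)=1$.
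\end{theorem}

\begin{proof}
Choose $t\in F$ transcendental over $k$, and separating if possible. Then $F$ is finite over the field $E=k(t)$ of Case I, and its places are the closed points of $C$. If $F/E$ is separable, write $\omega=a\,dt$ and put $\lambda(f)=\Tr_{F/E}(af)$, so that $\lambda\neq0$ and $\lambda_v(f)=\Tr_{F_v/E_w}(af)$. Residues commute with local traces \cite[Theorem 4]{T}; that is,
\begin{equation}\label{trace}
\Res_v(f\omega)=\res_w(\lambda_v(f))\qquad\text{for }f\in F_v,\ v|w .
\end{equation}
In the remaining case, the dualizing sheaf of $C$ has generic stalk $\operatorname{Hom}_E(F,E)\,dt$. So $\omega=\lambda\,dt$ with $\lambda\ne0$, and \eqref{trace} is the definition of its residues. In either case Theorem \ref{general} applies.
\end{proof}

\subsection{Arithmetic surfaces}

Let $\cO_K$ be a Dedekind domain of characteristic zero whose residue fields are finite. Let $X$ be a normal two-dimensional scheme, flat and projective over $\cO_K$, with irreducible one-dimensional generic fibre. Fix a closed point $x\in X$ over a closed point $s$ of the base, and put
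\[
\oo=\widehat\cO_{K,s},\qquad k=\Frac\oo,\qquad A=\widehat\cO_{X,x},\qquad F=\Frac A .
\]
Then $A$ is a normal complete local domain of dimension two, containing $\oo$ and with finite residue field. The formal curves $y$ through $x$ are its height one primes. Each has a completion $F_y$ and a residue map $\Res_{x,y}:\Omega^{\rm cts}_{F_y/k}\to k$ on continuous differentials \cite[\S2]{M}.

\begin{theorem}\label{surface}
Let $\omega\in\Omega^{\rm cts}_{F/k}$ be nonzero, and let $q$ be a non-degenerate quadratic form on $F^n$. Let $\gamma_y(q)$ be the Weil index of the character $\psi(\Res_{x,y}(q(\cdot)\omega))$ of $F_y^n$. Then $\gamma_y(q)=1$ for almost all formal curves $y$ through $x$, and $\prod_y\gamma_y(q)=1$.
\end{theorem}

\begin{proof}
Complete $\varpi$ to a system of parameters $\varpi,t$ of $A$. Since $A$ is complete and $A/(\varpi,t)$ is finite, $A$ is a finite extension of $\oo[[t]]$. Being normal, it is the integral closure of $\oo[[t]]$ in $F$. So $F$ is a finite separable extension of the field $E$ of Case II, and its places are the height one primes of $A$. We have $\Omega^{\rm cts}_{F/k}=F\,dt$. Write $\omega=a\,dt$ and put $\lambda(f)=\Tr_{F/E}(af)$. Residues on two-dimensional local fields commute with the trace of a finite extension \cite[\S2]{M}; that is,
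\[
\Res_{x,y}(f\omega)=\res_w\big(\Tr_{F_y/E_w}(af)\big)=\res_w(\lambda_y(f))\qquad\text{for }f\in F_y,\ y|w .
\]
Theorem \ref{general} completes the proof.
\end{proof}

We end with an example. Take $A=\oo[[t]]$ with odd residue characteristic, $\omega=dt$, $\psi$ of conductor $\oo$, and $q(f)=\varpi tf^2$. Only the places $t$ and $\infty$ contribute. With $J=\cO_\infty$, the two groups in the proof of Proposition \ref{rational} are $U^\perp/U\cong(\oo/\varpi)((t))$ and $L^\perp/L\cong k$. The subgroup $H$ of Lemma \ref{compare} is the compact open subgroup
\[
\{(f\bmod\varpi,\ f(0))\mid f\in\oo[[t]]\}
\]
of their product. The indices $\gamma_t(q)$ and $\gamma_\infty(q)$ are the phases of the Gauss sum $\sum_{a\in\oo/\varpi}\psi(a^2/\varpi)$ and of its complex conjugate.

\begin{thebibliography}{GHKS}

\bibitem[GHKS]{GHKS} W.-D. Geyer, G. Harder, M. Knebusch and W. Scharlau, \emph{Ein Residuensatz f\"ur symmetrische Bilinearformen}, Invent. Math. \textbf{11} (1970), 319--328.

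\bibitem[KT]{KT} M. Kamgarpour and T. Thomas, \emph{Compatible intertwiners for representations of finite nilpotent groups}, arXiv:0909.5670.

\bibitem[L]{L} D. Liu, \emph{Residues and duality on semi-local two-dimensional adeles}, arXiv:1505.01261.

\bibitem[LZ]{LZ} D. Liu and Y. Zhu, \emph{LCA(2), Weil index, and product formula}, arXiv preprint, August 2017.

\bibitem[MH]{MH} J. Milnor and D. Husemoller, \emph{Symmetric bilinear forms}, Springer, 1973.

\bibitem[M]{M} M. Morrow, \emph{An explicit approach to residues on and dualizing sheaves of arithmetic surfaces}, New York J. Math. \textbf{16} (2010), 575--627.

\bibitem[OP]{OP} D. V. Osipov and A. N. Parshin, \emph{Harmonic analysis on local fields and adelic spaces. II}, Izv. Math. \textbf{75} (2011), 749--814.

\bibitem[S]{S} W. Scharlau, \emph{Quadratic reciprocity laws}, J. Number Theory \textbf{4} (1972), 78--97.

\bibitem[Sch]{Sch} M. Schmid, \emph{Wittringhomologie}, Dissertation, Universit\"at Regensburg, 1997.

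\bibitem[T]{T} J. Tate, \emph{Residues of differentials on curves}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{1} (1968), 149--159.

\bibitem[W]{W} A. Weil, \emph{Sur certains groupes d'op\'erateurs unitaires}, Acta Math. \textbf{111} (1964), 143--211.

\end{thebibliography}

\end{document}
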